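\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\Fuk}{\mathrm{Fuk}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cd}{\check{\partial}}
\newcommand{\tm}{\tilde{m}}

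\begin{document}

\title[Mirror functors for quiver stacks]{Mirror functors for quiver stacks from a single Maurer--Cartan element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lau, Nan and Tan glued the noncommutative deformation spaces of several Lagrangian immersions into a quiver algebroid stack, and constructed an $A_\infty$ functor from the Fukaya category to its twisted complexes. We give a short proof of their theorem, including the injectivity statement.

First, we encode the stack in one dg quiver algebra, whose multiplication contains the transition maps and the gerbe terms. Next, we show that the boundary deformations and the gluing isomorphisms combine into one Maurer--Cartan element over this algebra. The glued functor is then represented by one object, and all of its equations come from a single $A_\infty$ relation.
\end{abstract}

\maketitle

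{\footnotesize \tableofcontents}

\section{Introduction}

The boundary deformations of a Lagrangian immersion are parametrized by a quiver algebra, which serves as a local chart of the mirror \cite{CHL-nc}. Different immersions give quivers with different numbers of vertices, so these charts need not glue to a sheaf of algebras. Lau, Nan and Tan \cite{LNT} introduced quiver algebroid stacks for this situation. The transition maps of such a stack satisfy the cocycle condition only up to gerbe terms.

The purpose of this paper is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 1.1]{LNT}}; Theorem \ref{thm:functor} and Proposition \ref{prop:inj} below]\label{thm:main}
Let $\cL=\{\cL_i\}$ be a collection of Lagrangian immersions in a symplectic manifold $M$. Suppose that their Maurer--Cartan deformation spaces are glued to a quiver algebroid stack $\cX$ along isomorphisms $\alpha_{ij}$, as in Definition \ref{def:glued}.
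\begin{enumerate}
\item There is an $A_\infty$ functor
$$\cF^\cL:\Fuk(M)\to\Tw(\cX)$$
which sends $L$ to a twisted complex with local complexes $\CF((\cL_i,b_i),L)$ and transition maps $m_2(\alpha_{ij},-)$.
\item Let $\cL'\subset\cL$, and let $b_0$ be a constant element in the deformation space of $\cL'$. For every $L$, the functor is injective on $\CF^\bullet((\cL',b_0),L)$ and on $\HF^\bullet((\cL',b_0),L)$.
\end{enumerate}
\end{theorem}

Up to sign conventions, the functor that we obtain is the one in \cite{LNT}, see Remark \ref{rem:signs}. We take the definitions from that paper and use none of its results.

\subsection{A brief description of the method}
The original proof has three stages. It first establishes a regrouping formula for products of coefficients from arbitrarily many charts. It then deduces $A_\infty$ equations for Floer operations over the stack. Finally it matches these equations with the \v{C}ech differential and the cup product, index by index and sign by sign, once for objects and once more for morphisms.

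We instead \emph{treat the whole stack as a single chart with dg coefficients}. Each vertex of each chart gives a projective module, and the \v{C}ech cochains between these modules form a dg quiver algebra $\B$. The coefficients of the boundary deformations $b_i$ lie in $\B^0$, and those of the isomorphisms $\alpha_{ij}$ lie in $\B^1$. Hence we can form the element
$$\bb=\sum_i b_i-\sum_{i,j}\alpha_{ij}$$
of total degree one. The main observation is that \emph{the relations of the charts and the gluing equations are the components of the Maurer--Cartan equation of $\bb$}.

After this, nothing remains to be glued. The element $\bb$ defines an object $(\bL,\bb)$ over $\B$, and the mirror functor is $\Hom((\bL,\bb),-)$. The verification of the functor equations involves no \v{C}ech index and no gerbe term. The cocycle condition on the gerbe terms is used only once, to see that $\Tw(\cX)$ is a category.

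\subsection{Related works}
For one chart, Theorem \ref{thm:main} is due to Cho, Hong and Lau \cite{CHL-nc}, who also gave a version over a dg quiver algebra \cite[Chapter 9]{CHL-nc}. In \cite{CHL-glue} they glued commutative charts without triple intersections. Quiver stacks have since been applied in \cite{HLT24,HLT26}.

The general tools below are well known. That a Maurer--Cartan element in the tensor product of a dg algebra and an $A_\infty$ algebra defines a functor is a basic construction of Koszul duality. Tu \cite[Section 4]{Tu} used it to obtain local mirror functors, and our computation in Section \ref{sec:functor} is the usual one for such functors. Describing complexes of sheaves by twisted modules over one dg algebra is also a familiar idea, see \cite{Block,CHLaz}. The product \eqref{eq:prod} is the composition law of the Grothendieck construction. For injectivity we evaluate at the unit, as in the Yoneda lemma and in \cite{CHL-nc,LNT}. Our contribution is the reduction of the glued case to the case of one chart, by means of $\B$ and Lemma \ref{lem:MC}.

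The paper is organized as follows. Section \ref{sec:stack} recalls twisted complexes and introduces $\B$. Section \ref{sec:mirror} recalls the gluing equations and proves Theorem \ref{thm:main}.

\subsection*{Notations}
Everything is linear over the Novikov field $\Lambda$. The degree of $x$ is $|x|$, and $|x|'=|x|-1$. Paths are read from right to left, and $e_v$ is the trivial path at $v$.

\section{Quiver stacks and their dg quiver algebras}\label{sec:stack}

\subsection{Review on quiver stacks and twisted complexes}
Twisted complexes go back to Toledo and Tong \cite{TT}, and were defined over algebroid stacks in \cite{BGNT}. We need the version of \cite[Section 2]{LNT}.

We view a quiver algebra $\cA$ as a linear category. Its objects are the vertices, and $e_w\cA e_v$ is the space of morphisms from $v$ to $w$. A \emph{representation} of one quiver algebra by another is a linear functor.

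\begin{defn}
Fix a finite open cover $\{U_i\}_{i\in I}$ of a topological space. A \emph{quiver algebroid stack} $\cX$ is given by sheaves of quiver algebras $\cA_i$ on $U_i$, obtained by localizing $\cA_i(U_i)$, representations $G_{ij}:\cA_j\to\cA_i$ over $U_{ij}$, and natural isomorphisms $c_{ijk}:G_{ik}\Rightarrow G_{ij}G_{jk}$ over $U_{ijk}$. They satisfy $G_{ii}=\Id$, $c_{iij}=c_{ijj}=1$, and
\begin{equation}\label{eq:cocycle}
c_{ijk}(G_{kl}v)\,c_{ikl}(v)=G_{ij}(c_{jkl}(v))\,c_{ijl}(v)
\end{equation}
for every vertex $v$ of $\cA_l$.
\end{defn}

By a \emph{collection} $E$ we mean a finitely generated graded projective left $\cA_i$-module $E_i$ for each $i$. A linear map of sheaves $\phi:E_j\to E'_i$, over an open subset of $U_{ij}$, is \emph{intertwining} if
$$\phi(hx)=G_{ij}(h)\phi(x)\qquad\text{for } x\in e_vE_j,\ h\in e_w\cA_je_v.$$
The cup product of intertwining maps $\phi:E'_j\to E''_i$ and $\psi:E_k\to E'_j$ is
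\begin{equation}\label{eq:cup}
(\phi\cup\psi)(x)=c_{ijk}(v)^{-1}\phi(\psi(x))\qquad\text{for }x\in e_vE_k.
\end{equation}
It is intertwining because $c_{ijk}$ is natural.

A \emph{cochain} $u:E\to E'$ of bidegree $(p,r)$ assigns to each sequence $(i_0,\dots,i_p)$ in $I$ an intertwining map $u_{i_0\dots i_p}:E_{i_p}\to E'_{i_0}$ of degree $r$ over $U_{i_0\dots i_p}$. Let $C^\bullet(E,E')$ be the space of cochains, graded by $p+r$. For $u$ of bidegree $(p,r)$ and $u'$ of bidegree $(q,r')$, put
\begin{align*}
(u\cdot u')_{i_0\dots i_{p+q}}&=(-1)^{qr}\,u_{i_0\dots i_p}\cup u'_{i_p\dots i_{p+q}},\\
(\cd u)_{i_0\dots i_{p+1}}&=\sum_{l=1}^{p}(-1)^l\,u_{i_0\dots\widehat{i_l}\dots i_{p+1}}.
\end{align*}

\begin{lemma}\label{lem:dg}
Collections and cochains form a dg category with differential $\cd$.
\end{lemma}

\begin{proof}
Let $\phi,\psi,\chi$ be composable intertwining maps between the charts $i,j,k,l$. For $x\in e_vE_l$,
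\begin{align*}
((\phi\cup\psi)\cup\chi)(x)&=c_{ikl}(v)^{-1}\,c_{ijk}(G_{kl}v)^{-1}\,\phi\psi\chi(x),\\
(\phi\cup(\psi\cup\chi))(x)&=c_{ijl}(v)^{-1}\,G_{ij}(c_{jkl}(v))^{-1}\,\phi\psi\chi(x).
\end{align*}
These agree by \eqref{eq:cocycle}, so the product is associative. The identity maps in \v{C}ech degree zero are units. In $\cd(u\cdot u')$, the terms with $l\le p$ give $\cd u\cdot u'$ and the others give $(-1)^{p+r}u\cdot\cd u'$. The terms of $\cd\cd u$ cancel in pairs as usual.
\end{proof}

\begin{defn}
A \emph{twisted complex} is a collection $E$ with a cochain $a\in C^1(E,E)$ such that $\cd a+a\cdot a=0$. In the dg category $\Tw(\cX)$, the morphisms from $(E,a)$ to $(E',a')$ are $C^\bullet(E,E')$, with differential
$$du=\cd u+a'\cdot u-(-1)^{|u|}u\cdot a.$$
\end{defn}

\subsection{The dg quiver algebra of a stack}
Let $S$ be the set of pairs $s=(i,v)$, where $v$ is a vertex of $\cA_i$. Let $P_s$ be the collection which is $\cA_ie_v$ on the $i$-th chart and zero on the others.

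\begin{defn}
The \emph{dg quiver algebra of $\cX$} is
$$\B=\bigoplus_{s,t\in S}\B_{st},\qquad \B_{st}=C^\bullet(P_t,P_s).$$
It is graded by \v{C}ech degree. We write $e_s\in\B^0_{ss}$ for the identity of $P_s$.
\end{defn}

An intertwining map $\cA_je_w\to\cA_ie_v$ has the form $h\mapsto G_{ij}(h)f$, where the image $f$ of $e_w$ is an arbitrary section of $e_{G_{ij}w}\cA_ie_v$. Therefore
\begin{equation}\label{eq:B}
\B^p_{(i,v),(j,w)}=\bigoplus_{i=i_0,\,i_1,\dots,\,i_p=j}e_{G_{ij}w}\,\cA_i(U_{i_0\dots i_p})\,e_v.
\end{equation}
By \eqref{eq:cup}, the product of $f\in\B_{(i,v_0),(j,v_1)}$ and $g\in\B_{(j,v_1),(k,v_2)}$ is
\begin{equation}\label{eq:prod}
f\cdot g=c_{ijk}(v_2)^{-1}\,G_{ij}(g)\,f,
\end{equation}
placed at the concatenation of their index sequences.

For a finite-dimensional graded vector space $V=\bigoplus_{s\in S}V_s$, put $P(V)=\bigoplus_sP_s\otimes V_s$. Cochains between such collections are matrices over $\B$:
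\begin{equation}\label{eq:matrix}
\begin{gathered}
C^\bullet(P(V),P(V'))=\bigoplus_{s,t}\B_{st}\otimes\Hom(V_t,V'_s),\\
(f\otimes A)\cdot(g\otimes A')=(-1)^{|A||g|}(f\cdot g)\otimes AA',\qquad \cd(f\otimes A)=\cd f\otimes A.
\end{gathered}
\end{equation}
They act by left multiplication on the spaces
$$N(V):=\bigoplus_tC^\bullet(P_t,P(V))=\bigoplus_{s,t}\B_{st}\otimes V_s.$$
Writing $gY$ for $g\otimes Y$, the action is
\begin{equation}\label{eq:action}
(f\otimes A)(gY)=(-1)^{|A||g|}(f\cdot g)\,A(Y).
\end{equation}
A cochain is determined by its values on the elements $e_tY$, so we identify it with its operator. By Lemma \ref{lem:dg}, products become compositions and $\cd u$ becomes the graded commutator $[\cd,u]$. Thus, with $D=\cd+a$ and $D'=\cd+a'$,
\begin{equation}\label{eq:D}
\cd a+a\cdot a=D^2,\qquad du=D'u-(-1)^{|u|}uD.
\end{equation}

\section{The mirror functor as a representable functor}\label{sec:mirror}

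\subsection{Review on mirror quiver stacks}
We work in the setting of \cite[Section 3]{LNT}. Let $\cL_i$, $i\in I$, be compact graded spin Lagrangian immersions, with components $L_{(i,v)}$. All that we need from Floer theory \cite{FOOO,AJ} is a strictly unital, $\Z$-graded, filtered $A_\infty$ category $\cC$ containing these components and $\Fuk(M)$, in which the spaces $\CF(L_{(i,v)},-)$ are finite-dimensional. The bounding cochain of an object of $\Fuk(M)$ is absorbed into the operations, so that $m_0=0$ on $\Fuk(M)$. Units satisfy $m_1(\one)=0$ and $m_2(\one,x)=x$.

For a composable string $\bx=x_1\otimes\dots\otimes x_n$, put $|\bx|'=\sum_l|x_l|'$ and
$$\hat m(\bx)=\sum_{\bx=\bx_1\bx_2\bx_3}(-1)^{|\bx_1|'}\,\bx_1\otimes m(\bx_2)\otimes\bx_3.$$
The $A_\infty$ relations read $m\circ\hat m=0$. As in \cite[Section 2.2]{CHL-nc}, a dg category is an $A_\infty$ category with $m_1=d$ and $m_2(u,u')=(-1)^{|u|(|u'|+1)}u'\cdot u$. Hence an $A_\infty$ functor $\cF$ from $\Fuk(M)$ to a dg category assigns to each non-empty string a morphism $\cF(\bx)$ of degree $|\bx|'+1$, such that
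\begin{equation}\label{eq:functor}
d\cF(\bx)+\sum_{\substack{\bx=\bx_1\bx_2\\ \bx_1,\bx_2\ne\emptyset}}(-1)^{(|\bx_1|'+1)|\bx_2|'}\,\cF(\bx_2)\cdot\cF(\bx_1)=\cF(\hat m\bx).
\end{equation}

The quiver $Q^{(i)}$ of $\cL_i$ has a vertex for each component, and an arrow $\xi:v\to w$ for each generator $X_\xi$ of $\CF^1(L_{(i,v)},L_{(i,w)})$. Put $b_i=\sum_\xi\xi X_\xi$. The \emph{deformation space} of $\cL_i$ is the path algebra of $Q^{(i)}$ modulo the coefficients of
$$m_0^{b_i}=\sum_{k\ge0}\ \sum_{\xi_1,\dots,\xi_k}\xi_k\cdots\xi_1\,m_k(X_{\xi_1},\dots,X_{\xi_k}).$$

Let $\cX$ be a quiver stack whose charts $\cA_i(U_i)$ are these deformation spaces, and let
$$\alpha_{ij}\in\bigoplus_{v,w}e_{G_{ij}w}\,\cA_i(U_{ij})\,e_v\otimes\CF^0(L_{(i,v)},L_{(j,w)}),\qquad\alpha_{ii}=\one_{\cL_i}.$$
The expression $m_\cX(\alpha_{i_0i_1},\dots,\alpha_{i_{p-1}i_p})$, written with $m_{p,\cX}^{b_{i_0},\dots,b_{i_p}}$ in \cite{LNT}, is defined as follows. Number the gaps before, between and after the inputs by $0,\dots,p$. Insert any number of copies of $b_{i_l}$ in the $l$-th gap, expand, and apply $m$ to the Floer generators. In a given term, let $z_l\in\cA_{i_l}$ be the path formed by the arrows in the $l$-th gap, multiplied on the left by the coefficient of $\alpha_{i_li_{l+1}}$ if $l<p$. Let $v_l$ be the tail of $z_l$. Abbreviating $i_l$ to $l$, the term is given the coefficient
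\begin{equation}\label{eq:coeff}
G_{0p}(z_p)\,c_{0,p-1,p}(v_p)^{-1}\,G_{0,p-1}(z_{p-1})\cdots c_{012}(v_2)^{-1}\,G_{01}(z_1)\,z_0.
\end{equation}
The same rule defines $m_\cX(\alpha_{i_0i_1},\dots,\alpha_{i_{p-1}i_p},Y,\bx)$ for $Y\in\CF(\cL_{i_p},L)$ and a string $\bx$ in $\Fuk(M)$, the last gap being the one just before $Y$.

\begin{defn}[{\cite[Section 3.3]{LNT}}]\label{def:glued}
The stack $\cX$ is \emph{glued along the isomorphisms $\alpha_{ij}$} if
\begin{equation}\label{eq:gluing}
\begin{gathered}
m_\cX(\alpha_{ij})=0,\qquad m_\cX(\alpha_{ij},\alpha_{jk})=\alpha_{ik},\\
m_\cX(\alpha_{i_0i_1},\dots,\alpha_{i_{p-1}i_p})=0\quad\text{for }p\ge3.
\end{gathered}
\end{equation}
\end{defn}

Infinite sums are understood as in \cite[Section 4.1]{LNT}. The algebras $\cA_i(U)$ are completed with respect to non-Archimedean norms in which the arrows of $Q^{(i)}$ have norm less than one, and the restriction and transition maps are continuous. Since $m$ respects the energy filtration, a term with its other inputs fixed tends to zero as the number of inserted $b_i$ grows. In each \v{C}ech degree, every series below is of this kind, so it converges and can be rearranged freely. No completion is needed when the sums are finite.

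\subsection{Gluing data as a Maurer--Cartan element}
We extend the scalars of $\cC$ to $\B$ in the standard way. The objects of $\B\otimes\cC$ are pairs $(s,L)$ with $s\in S$, and their formal direct sums. The morphisms from $(s,L)$ to $(t,L')$ are $\B_{st}\otimes\CF(L,L')$. The operations are
\begin{equation}\label{eq:tm}
\begin{gathered}
\tm_k(f_1X_1,\dots,f_kX_k)=(-1)^\epsilon\,(f_1\cdot\ldots\cdot f_k)\,m_k(X_1,\dots,X_k)+\delta_{k,1}\,(\cd f_1)X_1,\\
\epsilon=\sum_l|f_l|\,\bigl(1+|X_1|'+\dots+|X_{l-1}|'\bigr),
\end{gathered}
\end{equation}
where the empty product at $(s,L)$ is $e_s$. The sign is the Koszul sign for moving the $f_l$ to the left of $m_k$. These operations satisfy the $A_\infty$ relations. Indeed, the terms without $\cd$ are a relation of $\cC$ multiplied by $\pm f_1\cdot\ldots\cdot f_k$, the terms with one $\cd$ cancel by the Leibniz rule, and $\cd^2=0$.

Now put $\bL=\bigoplus_{s\in S}(s,L_s)$. Using \eqref{eq:B}, we place the coefficients of $b_i$ at the index $(i)$ and those of $\alpha_{ij}$ at the index $(i,j)$. This gives
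$$\bb:=\sum_ib_i-\sum_{i,j}\alpha_{ij}\in\Hom^1_{\B\otimes\cC}(\bL,\bL).$$

\begin{lemma}\label{lem:MC}
The relations $m_0^{b_i}=0$ and the gluing equations \eqref{eq:gluing} are together equivalent to
\begin{equation}\label{eq:MC}
\sum_{k\ge0}\tm_k(\bb,\dots,\bb)=0.
\end{equation}
\end{lemma}

\begin{proof}
We compute the component at $(i_0,\dots,i_p)$. The term $\cd\bb$ contributes $\alpha_{i_0i_2}$ if $p=2$, and nothing otherwise. The remaining terms have the inputs $-\alpha_{i_0i_1},\dots,-\alpha_{i_{p-1}i_p}$, with copies of $b_{i_l}$ in the $l$-th gap.

The coefficient of such a term is the product $z_0\cdot z_1\cdot\ldots\cdot z_p$ in $\B$. Multiplying out from the left by \eqref{eq:prod} gives exactly \eqref{eq:coeff}. For the sign, note that $|f|$ and $|X|'$ are both zero for a summand $fX$ of $b_i$, and both odd for a summand of $\alpha_{ij}$. So $\epsilon\equiv1+2+\dots+p$, and together with the $p$ minus signs we get $(-1)^{\binom p2}$. Hence the remaining terms add up to
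$$(-1)^{\binom p2}\,m_\cX(\alpha_{i_0i_1},\dots,\alpha_{i_{p-1}i_p}).$$
Thus \eqref{eq:MC} says that $m_0^{b_i}=0$ for $p=0$, and it is \eqref{eq:gluing} for $p\ge1$.
\end{proof}

\subsection{The mirror functor and its injectivity}\label{sec:functor}
We map $\Fuk(M)$ to $\B\otimes\cC$ by $L\mapsto\bigoplus_t(t,L)$ and $x\mapsto\sum_te_tx$. This preserves all operations. Put $V_L=\bigoplus_s\CF(L_s,L)$. Then
$$\Hom_{\B\otimes\cC}(\bL,L)=N(V_L),$$
and the collection $P(V_L)$ equals
$$\CF((\cL_i,b_i),L)=\bigoplus_v\cA_ie_v\otimes\CF(L_{(i,v)},L)$$
on the $i$-th chart. For a possibly empty string $\bx$ from $L$ to $L'$, define an operator of degree $|\bx|'+1$ by
\begin{equation}\label{eq:T}
T(\bx):N(V_L)\to N(V_{L'}),\qquad T(\bx)y=(-1)^{|y||\bx|'}\sum_{k\ge0}\tm(\bb^{\otimes k},y,\bx).
\end{equation}

Apart from the summand $\cd$ of $T(\emptyset)$, these operators are cochains. To see this, take the term in which the copies of $\bb$ contribute $f_1X_1,\dots,f_kX_k$, and let
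$$A(Y)=(-1)^{|Y||\bx|'}m(X_1,\dots,X_k,Y,\bx).$$
For $y=gY$, the signs in \eqref{eq:tm} and \eqref{eq:T} depend on $g$ only through
$$|g|\,\bigl(1+|X_1|'+\dots+|X_k|'+|\bx|'\bigr)=|g||A|.$$
By \eqref{eq:action}, this term is the cochain $\pm(f_1\cdot\ldots\cdot f_k)\otimes A$. So $T(\emptyset)=\cd+a_L$ for a cochain $a_L$, and we can define
$$\cF^\cL(L)=(P(V_L),a_L),\qquad\cF^\cL(\bx)=T(\bx)\quad\text{for }\bx\neq\emptyset.$$
The factors $\pm f_1\cdot\ldots\cdot f_k$ were computed in the proof of Lemma \ref{lem:MC}. On a generator $Y\in\CF(\cL_{i_p},L)$ we therefore have
\begin{equation}\label{eq:explicit}
\cF^\cL(\bx)_{i_0\dots i_p}(Y)=(-1)^{\binom p2+|Y||\bx|'}\,m_\cX(\alpha_{i_0i_1},\dots,\alpha_{i_{p-1}i_p},Y,\bx),
\end{equation}
and the same formula with $\bx$ empty gives $a_L$. In particular $(a_L)_i$ is the Floer differential deformed by $b_i$, and $(a_L)_{ij}$ is the product with $\alpha_{ij}$, as claimed in Theorem \ref{thm:main}.

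\begin{theorem}\label{thm:functor}
Each $\cF^\cL(L)$ is a twisted complex, and $\cF^\cL:\Fuk(M)\to\Tw(\cX)$ is an $A_\infty$ functor.
\end{theorem}

\begin{proof}
Sum the $A_\infty$ relations of $\B\otimes\cC$ for the inputs $(\bb^{\otimes k},y,\bx)$ over $k\geq 0$. The copies of $\bb$ produce no signs, since $|\bb|'=0$. The terms whose inner operation lies to the left of $y$ add up to zero by \eqref{eq:MC}. Writing $\mu=\sum_k\tm(\bb^{\otimes k},-)$, we are left with
$$\sum_{\bx=\bx_1\bx_2}\mu(\mu(y,\bx_1),\bx_2)=(-1)^{|y|}\mu(y,\hat m\bx).$$
Substitute \eqref{eq:T} and cancel the common factor $(-1)^{|y||\bx|'}$. This gives
\begin{equation}\label{eq:master}
\sum_{\bx=\bx_1\bx_2}(-1)^{(|\bx_1|'+1)|\bx_2|'}\,T(\bx_2)\,T(\bx_1)=T(\hat m\bx),
\end{equation}
where $\bx_1$ and $\bx_2$ may be empty.

If $\bx$ is empty, then $\hat m\bx=m_0=0$, and \eqref{eq:master} says that $(\cd+a_L)^2=0$. By \eqref{eq:D}, $\cF^\cL(L)$ is a twisted complex. If $\bx$ is not empty, the two terms with $\bx_1$ or $\bx_2$ empty add up to $d\cF^\cL(\bx)$, again by \eqref{eq:D}. So \eqref{eq:master} is the functor equation \eqref{eq:functor}.
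\end{proof}

We turn to injectivity. Let $\cL'=\{\cL_j\}_{j\in J}$ for a subset $J\subset I$. A \emph{constant element} in its deformation space is a point of each of these charts. In other words, it is given by continuous representations $\rho_j:\cA_j(U_j)\to\Lambda$ for $j\in J$, which replace the arrows by scalars. Then $b_0=\sum_{j\in J}\rho_j(b_j)$ is a bounding cochain, and $K=(\cL',b_0)$ is an object of $\Fuk(M)$.

\begin{prop}\label{prop:inj}
For every $L$, the chain map
$$\cF^\cL:\CF(K,L)\to\Hom_{\Tw(\cX)}(\cF^\cL(K),\cF^\cL(L))$$
has a left inverse which is a chain map. In particular it is injective on cochains and on cohomology.
\end{prop}

\begin{proof}
Define $\rho:\B_{st}\to\Lambda$ to be $\rho_j$ on the summands of \eqref{eq:B} with index $(j)$, $j\in J$, and zero on all other summands. Then $\rho(f\cdot g)=\rho(f)\rho(g)$ for composable $f,g$, and $\rho\circ\cd=0$. A cochain $u=\sum f\otimes A$ from $P(V_L)$ to $P(V_{L'})$ specializes to
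$$\bar u=\sum\rho(f)A:\CF(K,L)\to\CF(K,L').$$
By \eqref{eq:matrix}, we have $\overline{u\cdot u'}=\bar u\circ\overline{u'}$ and $\overline{\cd u}=0$. Specializing keeps the terms of \eqref{eq:explicit} with $p=0$ and replaces $\sum_jb_j$ by $b_0$. Hence
$$\overline{a_L}=m_1,\qquad\overline{\cF^\cL(x)}\,(Y)=(-1)^{|Y||x|'}m_2(Y,x)\qquad\text{for }Y\in\CF(K,L),$$
where $m_1$ and $m_2$ are the operations of $\Fuk(M)$.

For $u:\cF^\cL(K)\to\cF^\cL(L)$ put $\Psi(u)=\bar u(\one_K)$. Then
\begin{align*}
\Psi(du)&=m_1(\bar u(\one_K))-(-1)^{|u|}\bar u(m_1(\one_K))=m_1(\Psi(u)),\\
\Psi(\cF^\cL(x))&=m_2(\one_K,x)=x.\qedhere
\end{align*}
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}\label{rem:signs}
To compare with \cite[Section 3.4]{LNT}, rescale each generator $Y$ by $(-1)^{\binom{|Y|'}{2}}$, and put $\sigma=|\bx|'$. The map \eqref{eq:explicit} has degree $1-p+\sigma$, so its sign becomes
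$$(-1)^{\binom\sigma2}\,(-1)^{p(|Y|'+\sigma)+|Y|'}.$$
The second factor is the sign in the general formulas there, for objects ($\sigma=0$) as well as for morphisms. The first depends only on the degree of $\cF^\cL(\bx)$, so it amounts to a change in the convention by which a dg category is regarded as an $A_\infty$ category.
\end{remark}

\begin{remark}
It is mentioned in \cite[Section 3.3]{LNT} that the gluing equations can be relaxed by homotopy terms. Equation \eqref{eq:MC} makes this precise. One adds to $\bb$ components of \v{C}ech degree $p\ge2$ and Floer degree $1-p$, and requires \eqref{eq:MC} in place of \eqref{eq:gluing}. The proofs of Theorem \ref{thm:functor} and Proposition \ref{prop:inj} use only that $\bb$ solves \eqref{eq:MC} and equals $\sum_ib_i$ in \v{C}ech degree zero. Hence both statements hold for such gluing data, with the functor defined by \eqref{eq:T}.
\end{remark}

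\begin{thebibliography}{BGNT07}

\bibitem[AJ10]{AJ}
M.~Akaho and D.~Joyce, \emph{Immersed Lagrangian Floer theory}, J. Differential Geom. \textbf{86} (2010), 381--500.

\bibitem[Blo10]{Block}
J.~Block, \emph{Duality and equivalence of module categories in noncommutative geometry}, A celebration of the mathematical legacy of Raoul Bott, CRM Proc. Lecture Notes, vol.~50, Amer. Math. Soc., 2010, pp.~311--339.

\bibitem[BGNT07]{BGNT}
P.~Bressler, A.~Gorokhovsky, R.~Nest, and B.~Tsygan, \emph{Chern character for twisted complexes}, arXiv:0710.0643.

\bibitem[CHL18]{CHL-glue}
C.-H. Cho, H.~Hong, and S.-C. Lau, \emph{Gluing localized mirror functors}, arXiv:1810.02045.

\bibitem[CHL21]{CHL-nc}
C.-H. Cho, H.~Hong, and S.-C. Lau, \emph{Noncommutative homological mirror functor}, Mem. Amer. Math. Soc. \textbf{271} (2021), no.~1326.

\bibitem[ChHL18]{CHLaz}
J.~Chuang, J.~Holstein, and A.~Lazarev, \emph{Maurer--Cartan moduli and theorems of Riemann--Hilbert type}, arXiv:1802.02549.

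\bibitem[FOOO09]{FOOO}
K.~Fukaya, Y.-G. Oh, H.~Ohta, and K.~Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Studies in Advanced Mathematics, vol.~46, 2009.

\bibitem[HLT26]{HLT26}
H.~Hong, S.-C. Lau, and J.~Tan, \emph{Mirror functor for deformed preprojective algebras}, arXiv:2608.05764.

\bibitem[HLT24]{HLT24}
J.~Hu, S.-C. Lau, and J.~Tan, \emph{Mirror construction for Nakajima quiver varieties}, arXiv:2404.16172.

\bibitem[LNT22]{LNT}
S.-C. Lau, J.~Nan, and J.~Tan, \emph{Mirror symmetry for quiver algebroid stacks}, arXiv:2206.03028.

\bibitem[TT78]{TT}
D.~Toledo and Y.~L.~L. Tong, \emph{Duality and intersection theory in complex manifolds. I}, Math. Ann. \textbf{237} (1978), 41--77.

\bibitem[Tu12]{Tu}
J.~Tu, \emph{Homological mirror symmetry and Fourier--Mukai transform}, arXiv:1201.6454.

\end{thebibliography}

\end{document}
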